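\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A characterization of polarization complete connections}
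\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real-analytic Koszul connection is $\cP$-complete if its adapted complex structure extends to the whole tangent bundle as a polarization. Forman and Sz\H oke proved that a left invariant connection is $\cP$-complete when its Euler-Arnold vector field has no singularities in imaginary time. We replace this by a necessary and sufficient condition, and we describe a class of singularities that do no harm. We then determine all $\cP$-complete left invariant pseudo-Riemannian metrics in dimension 3. On unimodular groups every metric is $\cP$-complete, which settles the open case of the generic metrics on $SU(2)$. On the other groups we give an explicit list. It contains one exceptional Riemannian metric and infinitely many exceptional Lorentz metrics.
\end{abstract}

\maketitle

\section{Introduction}

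A real-analytic Riemannian metric on a manifold $M$ determines a complex structure near the zero section of $TM$, for which the tangent bundles of the geodesics are holomorphic curves. This is the \emph{adapted complex structure} of Lempert-Sz\H oke \cite{LSz91}, \cite{Sz91} and Guillemin-Stenzel \cite{GS91}. The construction needs only a real-analytic Koszul connection \cite{Bi03}, \cite{Sz04}. The structure seldom exists on all of $TM$. Sz\H oke \cite{Sz01} found that for symmetric spaces of noncompact type its $(1,0)$ bundle nevertheless extends to $TM$ as an involutive bundle. Connections with this property are called \emph{$\cP$-complete}.

Forman and Sz\H oke \cite[Theorem 7.5]{FSz26} proved that a left invariant connection on a Lie group is $\cP$-complete if its Euler-Arnold vector field is \emph{$i\bR$-complete}, that is, if all real trajectories extend holomorphically along the imaginary axis. They noticed that some metrics of constant curvature violate this condition, so it is not necessary. They left open the generic left invariant metrics on $SU(2)$ \cite[Remarks 7.13]{FSz26}, which in the Riemannian case are known not to be entire \cite{ABI18}. Later Forman \cite{F26} found the metrics on $E(2)$ and $E(1,1)$ whose Euler-Arnold field is $i\bR$-complete. In these works the polarization is pulled back from a complexification by the polar map, following Lempert \cite{L19}. This requires the complex geodesics to exist up to time $i$.

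Our purpose is to remove that requirement. We use the description of the adapted structure due to Hall and Kirwin \cite{HK11}: it is the vertical distribution, moved by the geodesic flow to imaginary time. This family of subspaces takes values in a compact Grassmannian, and it can stay holomorphic at times when the geodesic itself has a pole or a branch point.

The paper is arranged as follows. In Sect.~2 we prove a necessary and sufficient condition for the $\cP$-completeness of any real-analytic connection (Theorem~\ref{T:crit}). It consists of an extension property along each geodesic and a continuity property. An example shows that the second cannot be omitted.

In Sect.~3 we specialize to left invariant connections (Theorem~\ref{T:left}). We also show that the Euler-Arnold trajectories may be allowed to have \emph{tame} singularities (Theorem~\ref{T:tame}). The theorem of Forman and Sz\H oke is the case with no singularities.

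In Sect.~4 we prove that every left invariant pseudo-Riemannian metric on a 3-dimensional unimodular group is $\cP$-complete (Theorem~\ref{T:unimod}). This includes $SU(2)$, $SL(2,\bR)$, $E(2)$ and $E(1,1)$, and it leads to examples on every nonabelian compact connected group.

In Sect.~5 we complete the classification in dimension 3, in every signature (Theorem~\ref{T:class}). For instance, the metric $dz^2+e^{-2az}dy_1^2+e^{-2z}dy_2^2$ is $\cP$-complete exactly for $a=-2,-1,-\frac12,0,1$. In higher dimensions we have the criteria of Sects.~2 and 3, but no list. Sect.~6 contains the facts on ordinary differential equations used along the way.

\section{Adapted polarizations and Jacobi curves}

\subsection{Notations}
Let $(M,\nabla)$ be a real-analytic Koszul manifold of dimension $n$. For $v\in TM$ let $\gamma_v:I_v\to M$ be the maximal geodesic with $\dot\gamma_v(0)=v$. We call $\bC I_v=\{\zeta\in\bC:\Re\zeta\in I_v\}$ its \emph{strip}, and we define $\Omega_v:\bC I_v\to TM$ by $\Omega_v(t+is)=s\dot\gamma_v(t)$.

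An \emph{ac-polarization} on $TM$ is a smooth involutive subbundle $P\subset\bC T(TM)$ of rank $n$ with $(\Omega_v)_*T^{1,0}\bC I_v\subset P$ for all $v$. The connection is \emph{$\cP$-complete} if there is such a $P$.

Let $\pi:TM\to M$ be the projection, $\phi_t$ the geodesic flow, $S$ its generator, and $R$ the radial vector field of $TM$. For $s\ne0$ we have $(\Omega_v)_*\partial_t=S/s$ and $(\Omega_v)_*\partial_s=R/s$. So the condition on the maps $\Omega_v$ says that $S+iR$ is a section of $\overline P$.

\begin{definition}
The \emph{Jacobi curve} of $v\in TM$ is
\[
\Lambda_v(t)=\bC\otimes\ker d(\pi\circ\phi_t)_v\in Gr_n(\bC T_vTM),\qquad t\in I_v .
\]
\end{definition}

The map $\Lambda$ is real-analytic in $(v,t)$. In local coordinates we regard it as a map to $Gr_n(\bC^{2n})$, and we continue it to complex $v$ and $t$. For $\zeta=t+is$ with $s\neq0$ let $\Phi_\zeta(v)=s\phi_t(v)$. Since $\gamma_{\Phi_\zeta v}(\tau)=\gamma_v(t+s\tau)$, we have
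\begin{equation}\label{E:scale}
d\Phi_\zeta\,\Lambda_v(t+s\tau)=\Lambda_{\Phi_\zeta v}(\tau).
\end{equation}

\subsection{The criterion}

\begin{theorem}\label{T:crit}
The following are equivalent.
\begin{enumerate}
\item[a)] $\nabla$ is $\cP$-complete.
\item[b)] Every $\Lambda_v$ extends holomorphically to $\bC I_v$, and $v\mapsto\Lambda_v(i)$ is continuous on $TM$.
\item[c)] For every $v_0\in TM$, the germ of $\Lambda$ at $(v_0,0)$ extends holomorphically to a neighborhood of $\{v_0\}\times[0,i]$.
\end{enumerate}
When they hold, the ac-polarization is unique and real-analytic, and $P_v=\overline{\Lambda_v(i)}$.
\end{theorem}

The implication c)$\Rightarrow$a) is the argument of \cite{HK11}. For complex structures, continuation along the leaves goes back to \cite{LSz91}. Uniqueness of adapted polarizations is studied in \cite{LSz12}, \cite{L19}. The step b)$\Rightarrow$c) follows the classical Bernstein-Siciak method for separate analyticity \cite{Si69}.

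\begin{proof}
a)$\Rightarrow$b). Let $Q=\overline P$ and fix $v$. For $\zeta=t+is\in\bC I_v$ with $s\ne0$ put $F(\zeta)=(d\Phi_\zeta)^{-1}Q_{\Phi_\zeta v}$. We have $\partial_t\Phi_\zeta=s^{-1}S\circ\Phi_\zeta$ and $\partial_s\Phi_\zeta=s^{-1}R\circ\Phi_\zeta$. Hence, for a local section $Y$ of $Q$,
\[
(\partial_t+i\partial_s)(\Phi_\zeta^*Y)_v=s^{-1}(\Phi_\zeta^*[S+iR,Y])_v\in F(\zeta).
\]
So $F$ is holomorphic off the real axis.

Use coordinates (position, velocity) on $TM$. At the zero section, $Q$ contains all the vectors $(\Omega_u)_*(\partial_t+i\partial_s)=(u,iu)$, so it is their span. Near the zero section $Q$ is therefore of the form $\{(B\eta,\eta)\}$ with $B$ bounded. Its pullback by fiberwise multiplication with $s$ is $\{(sB\eta,\eta)\}$, which tends to the vertical subspace as $s\to0$. Thus $F$ extends continuously to $I_v$, with values $\Lambda_v(t)$. By Morera's theorem it is a holomorphic extension of $\Lambda_v$. Finally $\Phi_i$ is the identity, so $\Lambda_v(i)=Q_v$. This gives b) and the formula for $P$.

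b)$\Rightarrow$c). By \eqref{E:scale}, $\Lambda_v(\zeta)=(d\Phi_\zeta)^{-1}\Lambda_{\Phi_\zeta v}(i)$. So $\Lambda$ is jointly continuous for real $v$ and nonreal $\zeta$. Let $\sigma_1>0$ be the supremum of those $\sigma$ for which $\Lambda$ extends holomorphically near $\{v_0\}\times[0,i\sigma]$, and suppose it is finite.

Choose a real ball $U$ around $v_0$ and a disc $\Delta\ni i\sigma_1$, of radius $r_1$ and with center $i\sigma_2$, $0<\sigma_2<\sigma_1$, such that $\Lambda$ maps $U\times\Delta$ into a bounded part of an affine chart. Write $\Lambda=\sum a_k(v)(\zeta-i\sigma_2)^k$ in this chart. Then $|a_k|\le Cr_1^{-k}$ on $U$. Since $\sigma_2<\sigma_1$, the $a_k$ are holomorphic on a fixed complex ball around $v_0$, and there $|a_k|\le Cr_2^{-k}$ for some $r_2<r_1$. The two constants theorem, applied on complexified real lines, gives
\[
|a_k(v)|\le Cr_1^{-k}(r_1/r_2)^{k\varepsilon(v)},\qquad \varepsilon(v)\to0\ \text{ as } v\to v_0 .
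\]
So the series converges near $\{v_0\}\times\Delta$, which contradicts the choice of $\sigma_1$.

c)$\Rightarrow$a). The spaces $Q_v=\Lambda_v(i)$ form a real-analytic bundle of rank $n$. For small real $t$ the distribution $\Lambda(t)$ is involutive. It contains $R-tS$, because $\pi\phi_t(\lambda v)=\pi\phi_{\lambda t}(v)$. Both properties are holomorphic conditions in $(v,t)$, so they persist to $t=i$. Hence $Q$ is involutive and contains $S+iR$.
\end{proof}

\begin{remarks}\label{R:use}
(1) By uniqueness, $\cP$-completeness is a local property on $M$.

(2) If a geodesic continues holomorphically along a path, then so do the nearby geodesics, and so does $\Lambda$. To verify c), it therefore suffices to continue the geodesic along $[0,i]$, going around finitely many points, and to extend $\Lambda$ holomorphically across these points. With no exceptional points this is the $\cP$-completeness statement of \cite[Theorem 5.4]{FSz26}.

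(3) For a locally symmetric connection the Jacobi equation has constant coefficients in a parallel frame, so c) holds. This recovers a theorem of Sz\H oke, see \cite[Theorem 7.7]{FSz26}.
\end{remarks}

\begin{example}
Continuity cannot be dropped from b), even for left invariant connections. On $M=\bC^*\times\bR\times\bC$ take the connection with geodesic equations
\[
\ddot a=0,\qquad \ddot b=0,\qquad \ddot c=2\dot b^2/a^3 .
\]
It is invariant under the simply transitive group $(a,b,c)\mapsto(\lambda a,b+\mu,\lambda^{-3}c+\nu)$. Its geodesics are
\[
a=a_0+a_1t,\qquad b=b_0+b_1t,\qquad c=c_0+c_1t+\frac{b_1^2t^2}{a_0^2(a_0+a_1t)} .
\]
So every Jacobi curve is rational. Let $v_\varepsilon$ have $a_0=1$, $a_1=i(1+\varepsilon)$, $b_1=\varepsilon$, and all other coordinates zero. For $\varepsilon>0$ the space $\Lambda_{v_\varepsilon}(i)$ contains
\[
\partial_{b_1}-i\partial_{b_0}-2\partial_{c_0}+\tfrac{2\varepsilon}{2+\varepsilon}\,\partial_{\bar c_0}.
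\]
At $\varepsilon=0$ the Jacobi curve is that of the flat connection, and $\Lambda_{v_0}(i)$ does not contain the limit of these vectors. Hence the connection is not $\cP$-complete.
\end{example}

\section{Left invariant connections}

\subsection{The criterion on a Lie group}
Let $\nabla$ be a left invariant connection on a Lie group $G$ with Lie algebra $\fg$. Let $\widehat G$ be the simply connected complex Lie group with Lie algebra $\fg_\bC$. We use matrix notation in $\widehat G$.

Denote by $X(t,x)$ the trajectory of the Euler-Arnold field $x\mapsto-\nabla_xx$ with $X(0,x)=x$. Define $\gamma(t,x)\in\widehat G$ by $\gamma^{-1}\dot\gamma=X$ and $\gamma(0,x)=e$. For real $t$ and $x$ this is the geodesic with initial velocity $x$, under the local embedding of $G$ in $\widehat G$ \cite[Proposition 6.1]{FSz26}. The map $\gamma$ continues holomorphically along every path along which $X$ does. Put
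\[
\omega(t,x)=(d_x\gamma)\,\gamma^{-1}\in\operatorname{End}\fg_\bC .
\]
In the left trivialization $TG=G\times\fg$, the geodesic with initial data $(a,x)$ is $a\gamma(t,x)$. Also $\gamma(t,\lambda x)=\gamma(\lambda t,x)$. Differentiating these two relations gives
\begin{equation}\label{E:graph}
\Lambda_x(t)=\{(-\omega(t,x)\xi,\ \xi):\xi\in\fg_\bC\},\qquad \omega(t,x)x=t\,\dot\gamma\gamma^{-1}.
\end{equation}
A curve of graphs extends holomorphically in the Grassmannian exactly when the corresponding matrix function extends meromorphically. So Theorem~\ref{T:crit} takes the following form.

\begin{theorem}\label{T:left}
$\nabla$ is $\cP$-complete iff for every $x\in\fg$ the function $\omega(\cdot,x)$ extends meromorphically to $\bC I_x$, and the limit of the graph of $\omega(t,x)$ as $t\to i$ depends continuously on $x$. In that case $\dot\gamma\gamma^{-1}$ extends meromorphically to the strip of $\gamma$, for every geodesic $\gamma$.
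\end{theorem}

\subsection{Tame singularities}

\begin{definition}
Suppose that $X$ has been continued, for $x$ near $x_0$, along a path that ends near $t_0\ne0$. We call $t_0$ a \emph{tame singularity} of the trajectory of $x_0$ if this branch has the form
\[
X(t,x)=\frac r\tau+\tau^{-\ad r}\,b(t,x),\qquad \tau=t-T(x).
\]
Here $0\neq r\in\fg_\bC$ is constant, $T$ is holomorphic near $x_0$ with $T(x_0)=t_0$, and $b$ is holomorphic near $(t_0,x_0)$.
\end{definition}

Tame singularities can be poles or branch points.

\begin{theorem}\label{T:tame}
Suppose that every real trajectory of the Euler-Arnold field can be continued along $[0,i]$, going around finitely many points, all of which are tame singularities. Then $\nabla$ is $\cP$-complete.
\end{theorem}

\begin{proof}
By Remarks~\ref{R:use}(2) it is enough to extend $\Lambda$ across a tame singularity. Write $\gamma=h\exp(r\log\tau)$. Then
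\[
h^{-1}\dot h=\tau^{\ad r}(X-r/\tau)=b,
\]
so $h$ extends holomorphically to a neighborhood of $(t_0,x_0)$. With $N=(d_xh)h^{-1}$ and $a=\Ad_hr\neq0$ we obtain
\[
\omega=N-\frac{a\otimes dT}{\tau},\qquad \dot\gamma\gamma^{-1}=\dot hh^{-1}+\frac a\tau .
\]
Comparing residues in the second formula of \eqref{E:graph} gives $dT_x(x)=-T(x)\ne0$. Therefore
\[
\{(\xi,\lambda)\in\fg_\bC\oplus\bC: dT(\xi)=\tau\lambda\}
\]
is a holomorphic vector bundle of rank $\dim\fg$ near $(t_0,x_0)$. The map $(\xi,\lambda)\mapsto(\lambda a-N\xi,\xi)$ is injective on it, because $a\ne0$. Its image is a holomorphic subbundle of $\fg_\bC\oplus\fg_\bC$, and it equals $\Lambda$ where $\tau\ne0$.
\end{proof}

\section{Unimodular Lie groups of dimension 3}

\begin{theorem}\label{T:unimod}
Every left invariant pseudo-Riemannian metric on a 3-dimensional unimodular Lie group is $\cP$-complete.
\end{theorem}

\begin{proof}
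In a basis of $\fg$ we can write $[x,y]=L(x\times y)$, and unimodularity means that $L$ is symmetric \cite{M76}. Let $B$ be the inverse matrix of the metric, and write $X=Bm$ with $m\in\fg^*$. The Euler-Arnold equation is $\dot m(y)=m([Bm,y])$, that is,
\[
\dot m=W(m):=Lm\times Bm .
\]
By Proposition~\ref{P:top} the solutions are meromorphic on $\bC$. Near a pole, $m=\rho/\tau+\tau b$, where $b$ is holomorphic, $\rho\neq0$ is constant, and $W(\rho)=-\rho$.

Let $r=B\rho$. The equation $W(\rho)=-\rho$ says that $\rho\circ\ad r=-\rho$. So $r\ne0$, and $-1$ is an eigenvalue of $\ad r$. Since $[r,r]=0$ and $\tr\ad r=0$, the eigenvalues are $-1,0,1$. Hence
\[
\tau^{\ad r}(X-r/\tau)=\tau^{1+\ad r}Bb
\]
is holomorphic. All poles are tame, and Theorem~\ref{T:tame} applies.
\end{proof}

\begin{remarks}
(1) The singularities do occur. For a generic metric on $SU(2)$ we may take $L=I$ and $B=\operatorname{diag}(b_1,b_2,b_3)$ with $b_1<b_2<b_3$. Put $t=-i\sigma$ and $m=(u_1,iu_2,u_3)$. The equations become
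\[
u_1'=(b_3-b_2)u_2u_3,\qquad u_2'=(b_3-b_1)u_1u_3,\qquad u_3'=(b_2-b_1)u_1u_2 .
\]
All coefficients are positive, so the solution starting at $(1,0,1)$ blows up for a finite $\sigma$. Thus every generic metric on $SU(2)$ is $\cP$-complete, and none has an $i\bR$-complete Euler-Arnold field. This answers the questions on these two properties in \cite[Remarks 7.13]{FSz26}.

(2) It is remarked in \cite[Sect.~4]{F26} that on $E(2)$ only the locally symmetric metrics are $\cP$-complete. Theorem~\ref{T:unimod} shows that this is not so. What is proved there concerns $i\bR$-completeness, and is not affected.
\end{remarks}

The next result gives $\cP$-complete metrics without $i\bR$-completeness on every nonabelian compact connected group: take $\fk=su(2)$ with a generic metric. It should be compared with \cite[Theorem 11.8]{FSz26}, where the metric on a subalgebra is only rescaled.

\begin{theorem}
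Let $G$ have a biinvariant pseudo-Riemannian metric, and let $\fk\subset\fg$ be a nondegenerate 3-dimensional subalgebra. Replace the metric on $\fk$ by an arbitrary nondegenerate form, keeping it unchanged on $\fk^\perp$ and keeping these two subspaces orthogonal. The resulting left invariant metric is $\cP$-complete.
\end{theorem}

\begin{proof}
Identify $\fg^*$ with $\fg$ by the biinvariant metric. Then $X=m+Bm_\fk$ with a symmetric $B\in\operatorname{End}\fk$, and $\dot m=[m,Bm_\fk]$. In particular $\dot m_\fk=[m_\fk,Bm_\fk]$.

Define $k(t)$ by $k^{-1}\dot k=Bm_\fk$ and $k(0)=e$. Then $m=\Ad_{k^{-1}}m(0)$, so $\gamma=\exp(tm(0))k(t)$. The algebra $\fk$ is unimodular, and the proof of Theorem~\ref{T:unimod} did not use that $B$ is invertible. So near a pole of $m_\fk$ we have $k=h\exp(r\log\tau)$ with $h$ holomorphic. Then $\gamma$ has the same form, and the singularity of $X$ is tame.
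\end{proof}

\section{Non-unimodular Lie groups of dimension 3}

\subsection{The classification}
A non-unimodular 3-dimensional Lie algebra is a semidirect product $\bR\ltimes_A\fn$, where $\fn=\bR^2$ is abelian and $\tr A\ne0$ \cite{M76}.

\begin{theorem}\label{T:class}
A left invariant pseudo-Riemannian metric $g$ on a non-unimodular 3-dimensional Lie group is $\cP$-complete iff one of the following holds.
\begin{enumerate}
\item[1)] $\det A=0$.
\item[2)] $g|_\fn$ is degenerate and its radical is an ideal.
\item[3)] A nonzero constant multiple of $g$ is locally isometric to one of the metrics below, where the signs $\pm$ are independent.
\begin{enumerate}
\item[a)] $dz^2+e^{-2z}(\pm dy_1^2\pm dy_2^2)$.
\item[b)] $dz^2-e^{-2az}dy_1^2-e^{-2z}dy_2^2$, with $a>0$.
\item[c)] $dz^2\pm e^{-4z}dy_1^2\pm e^{2z}dy_2^2$.
\item[d)] $dz^2-e^{-2kz}dy_1^2+e^{2z}dy_2^2$, with $k=3,4,5,\dots$.
\item[e)] $dz^2+2e^{-2z}dy_1dy_2\pm e^{-kz}dy_1^2$, with $k=5,6,8$.
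\end{enumerate}
\end{enumerate}
This is also equivalent to $\dot\gamma\gamma^{-1}$ being meromorphic on the strip of every geodesic $\gamma$.
\end{theorem}

Together with Theorem~\ref{T:unimod} this gives:

\begin{cor}
A left invariant Riemannian metric on a 3-dimensional Lie group is $\cP$-complete iff the group is unimodular, or it is locally isomorphic to $\operatorname{Aff}(\bR)\times\bR$, or the metric has constant negative curvature, or it is locally homothetic to $dz^2+e^{-4z}dy_1^2+e^{2z}dy_2^2$.
\end{cor}

By locality we may take $G=\bR\times\fn$ with the product $(z,y)(z',y')=(z+z',y+e^{zA}y')$. For a curve $\gamma=(z,y)$ we then have
\begin{equation}\label{E:right}
\dot\gamma\gamma^{-1}=(\dot z,\ \dot y-\dot zAy).
\end{equation}
The momentum $p$ conjugate to $y$ is constant along geodesics.

If $g|_\fn$ is nondegenerate, we choose $\partial_z$ orthogonal to $\fn$ and, after rescaling $g$, of length 1. The geodesic Hamiltonian is
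\[
H=\tfrac12\bigl(p_z^2+V(z)\bigr),\qquad V(z)=\langle K(z)p,p\rangle,\qquad K(z)=e^{zA}qe^{zA^T},
\]
where $q$ is the inverse matrix of $g|_\fn$. With $E=2H$, the geodesics satisfy
\begin{equation}\label{E:nondeg}
\ddot z=-\tfrac12V'(z),\qquad \dot z^2=E-V(z),\qquad \dot y=K(z)p .
\end{equation}

If $g|_\fn$ is degenerate, the vector $\ell$ dual to $dz$ spans its radical. Then $H=p_zf(z)+\frac12V(z)$, with $V$ of the same form for some symmetric $q$, and
\begin{equation}\label{E:deg}
\dot z=f(z):=\langle p,e^{zA}\ell\rangle .
\end{equation}

In both cases the remaining Hamilton equations are linear once $z(t)$ is known. So a geodesic exists, in real or complex time, as long as $z$ does.

\subsection{Sufficiency}
The following lemma carries $\Lambda$ through certain points where $z$ becomes infinite. The idea is to add such points to the configuration space, using a complex quadric.

\begin{lemma}\label{L:quadric}
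Suppose $K(z)=K_0e^{\kappa z}+K_1(w)$, where $\kappa\ne0$, $w=e^{-\kappa z/2}$, and $K_1$ is a polynomial. Suppose that, along a branch of a complex geodesic, $w$ extends holomorphically to $t_0$ with $w(t_0)=0$. Then the corresponding branch of $\Lambda$ extends holomorphically across $t_0$, jointly in the time and the initial vector.
\end{lemma}

\begin{proof}
After rescaling and a complex linear change of $y$, we have $\kappa=2$ and $K_0=\operatorname{diag}(I_j,0)$. Split $y=(y^I,y^{II})$ and $p=(p^I,p^{II})$ accordingly. Consider the quadric
\[
Z=\{(w,u,Y)\in\bC^{j+2}: wu-Y\cdot Y=1\}
\]
with the holomorphic metric $dY\cdot dY-dw\,du$. The substitution $w=e^{-z}$, $Y=wy^I$, $u=(1+Y\cdot Y)/w$ turns this metric into $dz^2+e^{-2z}dy^I\cdot dy^I$. The fields $\partial_{y_l}=w\partial_{Y_l}+2Y_l\partial_u$, $l\le j$, are holomorphic on all of $Z$. Hence
\[
H=H_Z+\tfrac12\langle K_1(w)p,p\rangle
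\]
is holomorphic on $T^*(Z\times\bC^{2-j})$, where $H_Z$ is the geodesic Hamiltonian of $Z$.

We check that our trajectory extends through $t_0$ in this cotangent bundle. By \eqref{E:nondeg},
\[
\dot w^2=Ew^2-p^I\cdot p^I-w^2\langle K_1(w)p,p\rangle .
\]
So $\ddot w$ is a polynomial in $w$ without constant term. As $w\not\equiv0$, it follows that $w=c\tau+O(\tau^3)$, where $\tau=t-t_0$ and $c^2=-p^I\cdot p^I\ne0$. Now $\dot y=K_0p/w^2+K_1(w)p$ shows that $y^{II}$ and $y^I+p^I/(c^2\tau)$ are holomorphic. So $Y$ is holomorphic, and $Y\cdot Y=-1$ at $t_0$. Therefore $u$ is holomorphic too. The velocity in $Z$ differs from the metric dual of the momentum by $\sum_{l\le j}(K_1(w)p)_l\partial_{y_l}$, so the momentum is also holomorphic at $t_0$.

Let $\Psi$ be the local flow of $H$ on $T^*(Z\times\bC^{2-j})$ and $\mathrm{pr}$ the bundle projection. Fix $t_1\neq t_0$ near $t_0$. Identifying vectors with covectors, $\Lambda(t)$ is the kernel of the differential of $\mathrm{pr}\circ\Psi_{t-t_1}\circ\phi_{t_1}$. This map is a submersion, and it depends holomorphically on $t$ near $t_0$.
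\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T:class}]
We use Remarks~\ref{R:use} throughout.

\emph{Case 2).} Here $A\ell=\alpha\ell$, so $\dot z=ce^{\alpha z}$ with real $c$. Either $z$ or $e^{-\alpha z}$ is a real affine function of $t$. So $z$ is holomorphic on the strip.

\emph{Case 1).} The center of $\fg$ is the line $\ker A$. Suppose first that it is null. If $g|_\fn$ is degenerate, the center is its radical and we are in case 2). Otherwise, in a basis with $A=\operatorname{diag}(\alpha,0)$, we have $q_{11}=0$. Then $K=K_0e^{\alpha z}+K_1$ with $K_1$ constant. The function $w=e^{-\alpha z/2}$ satisfies a linear equation with constant coefficients, so it is entire. Lemma~\ref{L:quadric} applies at its zeros.

Suppose now that the center is not null. Then $g=g_0\pm\theta^2$. Here $g_0$ is a left invariant metric on the quotient by the center, hence of constant curvature, and $\theta$ is a connection form with $d\theta=c\,\mathrm{vol}_{g_0}$ for a constant $c$. The metric is locally determined by $g_0$, the sign, and $|c|$. If $c=0$, it is locally symmetric. If $c\ne0$ and $g_0$ is flat, the same data occur for a left invariant metric on the Heisenberg group. If $c\neq0$ and $g_0$ is not flat, then $g_0$ is locally a multiple of the invariant metric of $SL(2,\bR)/SO(2)$ or $SL(2,\bR)/SO(1,1)$. Scaling the fibers, we obtain the same data for a left invariant metric on $SL(2,\bR)$. In the last two cases Theorem~\ref{T:unimod} applies.

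\emph{Case 3a).} These metrics have constant curvature.

\emph{Case 3b).} Here $\ddot z=ap_1^2e^{2az}+p_2^2e^{2z}$. By Proposition~\ref{P:pos}, $z$ is holomorphic on the strip.

\emph{Cases 3c) and 3e).} After rescaling $z$, possibly by a negative factor, $K=K_+e^{2z}+K_-e^{-jz}$ with $j=1$ or $2$. Put $V_\pm=\langle K_\pm p,p\rangle$. Then $s=e^z$ satisfies
\[
\dot s^2=Es^2-V_+s^4-V_-s^{2-j},
\]
so $s$ is meromorphic on $\bC$. At a pole of $s$ we apply Lemma~\ref{L:quadric} with $\kappa=2$ and $w=1/s$. At a zero we apply it with $\kappa=-j$ and $w=s^{j/2}$. For $j=1$ this is legitimate, since the equation forces the zeros of $s$ to be double.

\emph{Case 3d).} Here $V=-p_1^2e^{2kz}+p_2^2e^{-2z}$. The function $w=e^z$ is holomorphic on the strip. This follows from Proposition~\ref{P:major} if $p_1p_2\ne0$, from Proposition~\ref{P:pos} if $p_2=0$, and from $\ddot w=Ew$ if $p_1=0$. At the zeros of $w$ we apply Lemma~\ref{L:quadric} with $\kappa=-2$.
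\end{proof}

\subsection{Necessity}
In this subsection we assume that $\det A\ne0$, and that both components of \eqref{E:right} are meromorphic on the strip of every geodesic. By Theorem~\ref{T:left}, it remains to deduce 2) or 3). We may assume $\tr A>0$.

\begin{lemma}\label{L:period}
Let $\dot z$ have a pole at $t_0$. Suppose that $\dot z$ or $\dot z^2$ equals $F(z)$, where $F$ is a transcendental entire function. Then the residue $c$ of $\dot z$ is nonzero, and $F$ has period $2\pi ic$.
\end{lemma}

\begin{proof}
If $c=0$, then $z$ has a pole and $F(z)$ has an essential singularity, which is impossible. Continuation around $t_0$ changes $z$ to $z+2\pi ic$ and does not change $\dot z$.
\end{proof}

Suppose that $g|_\fn$ is nondegenerate and that $A$ is diagonal with distinct real eigenvalues. For $p_1p_2\ne0$ we have
\[
V=\sum_jV_je^{\kappa_jz},\qquad V_j\ne0,\quad \kappa_1>\kappa_2>\cdots,
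\]
where the $\kappa_j$ are exactly the exponents occurring in $K$. Let $\kappa_1>0$. We say that \emph{$+\infty$ is reached} if, for some real geodesic with $p_1p_2\ne0$, we have $\Re z\to+\infty$ along a path that lies in the strip together with its endpoint. Reaching $-\infty$ is defined by reversing $z$.

\begin{lemma}\label{L:end}
If $+\infty$ is reached, then $2\kappa_j/\kappa_1$ is a nonpositive integer for every $j>1$.
\end{lemma}

\begin{proof}
Along the path, $\dot z\to\infty$ and $\ddot z/\dot z^2\to\kappa_1/2$. So the endpoint $t_0$ is a simple pole of $\dot z$ with residue $-2/\kappa_1$. By Lemma~\ref{L:period}, all the numbers $2\kappa_j/\kappa_1$ are integers. We have to exclude the value 1.

The function $w=e^{-\kappa_1z/2}$ has a simple zero at $t_0$, and $\dot y=K(z)p$ is a Laurent polynomial in $w$. Since $\dot y-\dot zAy$ is meromorphic and $A$ is invertible, $y$ is meromorphic at $t_0$. So $\langle\dot y,p\rangle=E-\dot z^2$ has no residue. As $\dot z=-2\dot w/(\kappa_1w)$, this means $\ddot w(t_0)=0$. On the other hand, $\dot w^2=\frac14\kappa_1^2w^2(E-V)$. Thus $\ddot w(t_0)$ is a nonzero multiple of the coefficient of $e^{\kappa_1z/2}$ in $V$, and this coefficient must vanish.
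\end{proof}

By Proposition~\ref{P:reach}, $+\infty$ is reached if, for some $p$ with $p_1p_2\neq0$,
\begin{equation}\label{E:reach}
V_1>0,\qquad\text{or}\qquad \kappa_1>|\kappa_2|\ \text{ and }\ V_2\kappa_2>0 .
\end{equation}

\begin{proof}[Proof of necessity in Theorem~\ref{T:class}]
\emph{Step 1: $g|_\fn$ is nondegenerate and $A$ has distinct real eigenvalues.} Call them $\alpha,\beta$, with $\alpha>|\beta|>0$. Then
\[
V=q_{11}p_1^2e^{2\alpha z}+2q_{12}p_1p_2e^{(\alpha+\beta)z}+q_{22}p_2^2e^{2\beta z}.
\]
The middle coefficient, when it is nonzero, can be given either sign.

If $q_{11}q_{12}\ne0$, then $+\infty$ is reached by \eqref{E:reach}. Since $\kappa_2=\alpha+\beta>0$, this contradicts Lemma~\ref{L:end}.

Let $q_{12}=0$. If $+\infty$ is reached, Lemma~\ref{L:end} gives $\beta=-\alpha/2$, which is 3c). Suppose it is not reached. Then $q_{11}<0$ and $\beta q_{22}<0$ by \eqref{E:reach}. For $\beta>0$ this is 3b). For $\beta<0$ we have $q_{22}>0$, so $-\infty$ is reached, and $m=2\alpha/|\beta|$ is an integer, $m\ge3$. Normalize so that $V=-e^{mz}+e^{-2z}$, and take $E=0$, $z(0)=0$. Along the imaginary axis $t=i\sigma$, the function $s=e^z$ is real and satisfies
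\[
(ds/d\sigma)^2=1-s^{m+2}.
\]
If $m$ is odd, $s$ decreases from $1$ to $-\infty$ in finite time. Going around the zero of $s$, we see that $+\infty$ is reached, contrary to our assumption. So $m=2k$ is even, and we have 3c) or 3d).

Let $q_{11}=0$, so that $q_{12}\neq0$. If $q_{22}=0$, we have 3a). Otherwise normalize $\alpha+\beta=2$. By \eqref{E:reach}, $+\infty$ is reached, so $2\beta=-m$ for a positive integer $m$. If $m\ge3$, the second alternative of \eqref{E:reach} applies after reversing $z$. Then $-\infty$ is reached too, and $4/m\in\bZ$. Hence $m\in\{1,2,4\}$. Inverting $K$ gives 3e) with $k=4+m$.

\emph{Step 2: $g|_\fn$ is nondegenerate and $A$ has a double eigenvalue or nonreal eigenvalues.} Let $a=\frac12\tr A$. If $K(z)=e^{2az}q$, we have 3a). Otherwise, for suitable $p$, we have $V=e^{2az}\Pi(z)$, where $\Pi$ is either a nonconstant polynomial or $a_0+a_1\cos(2bz+\varphi)$ with $a_1b\ne0$. Such a $V$ has no nonzero complex period. By Lemma~\ref{L:period}, $z$ is holomorphic on every strip. This contradicts Proposition~\ref{P:nonper}.

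\emph{Step 3: $g|_\fn$ is degenerate.} Suppose that $\ell$ is not an eigenvector of $A$. Then we can choose $p$ in \eqref{E:deg} with $f(0)=0$ and $f'(0)=1$. With $a=\frac12\tr A>0$ and some $b>0$, the function $f$ is one of
\[
e^{az}\,\frac{\sin bz}b,\qquad e^{az}z,\qquad e^{az}\,\frac{\sinh bz}b .
\]
In the last case $b\neq a$, since $\det A\ne0$.

In the first case, a solution with $0<z<\pi/b$ exists for all real $t$, and $f$ has no period. By Lemma~\ref{L:period}, $z$ is entire. It omits all zeros of $f$, by uniqueness for \eqref{E:deg}. This contradicts Picard's theorem.

In the other two cases, put $b=0$ if $f=e^{az}z$. Linearize $f\partial_z$ at $0$. This gives two real solutions $z_\pm(t)=\psi(\pm e^t)$ for $\Re t\ll0$, where $\psi$ is holomorphic near $0$, $\psi(0)=0$ and $\psi'(0)=1$. Their maximal intervals are $(-\infty,T_\pm)$, with $T_+<\infty$ and
\[
T_--T_+=\int_0^\infty\Bigl(\frac1{|f(-z)|}-\frac1{f(z)}\Bigr)dz\in(0,\infty].
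\]
Since $z_-(t+i\pi)=z_+(t)$, the function $\dot z_-$ has a pole at $T_++i\pi$, which lies inside its strip. As we approach this point horizontally, $\ddot z/\dot z^2=f'/f\to a+b$. So the residue is $-1/(a+b)$, and $f$ has period $2\pi i/(a+b)$. This is false for $e^{az}z$. In the last case it would give $(a-b)/(a+b)\in\bZ$, that is $a=b$, which is excluded. So $\ell$ is an eigenvector, and we have 2).
\end{proof}

\section{Differential equations}

\subsection{Euler's equations}
Solving the Euler top by elliptic functions is classical, and expanding at movable poles is Kovalevskaya's method. For the complex Euler-Arnold flows of $SL(2,\bC)$ see \cite{EFR22}. We need a version with parameters that includes all degenerate cases.

\begin{prop}\label{P:top}
Let $L,B$ be symmetric $3\times3$ matrices and $W(m)=Lm\times Bm$. Every solution of $\dot m=W(m)$ is meromorphic on $\bC$. Near a pole, and for nearby initial values $m_0$,
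\[
m=\rho/\tau+\tau\,b(t,m_0),\qquad \tau=t-T(m_0),
\]
where $T$ and $b$ are holomorphic and $\rho\neq0$ is a constant vector with $W(\rho)=-\rho$.
\end{prop}

\begin{proof}
The functions $c_1=Lm\cdot m$ and $c_2=Bm\cdot m$ are first integrals. Consider the curve $[m:1]$ in $\bC P^3$. In the chart $u=m/m_j$, $w=1/m_j$, we have $\dot w=-W_j(u)$ and
\[
w\dot u=W(u)-W_j(u)u=e_j\times(W(u)\times u).
\]
Also $W(u)\times u=w^2(c_1Bu-c_2Lu)$. Hence
\begin{equation}\label{E:chart}
\dot w=-W_j(u),\qquad \dot u=w\,e_j\times(c_1Bu-c_2Lu).
\end{equation}
So in each of the four standard charts the curve solves a polynomial system, with $c_1,c_2$ as parameters. By compactness of $\bC P^3$, each germ of the curve extends to a disc of a fixed radius. By the identity theorem, the extension satisfies the original equation wherever $m$ is finite. Therefore $[m:1]$ is holomorphic in $(t,m_0)\in\bC\times\bC^3$.

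At a pole $w=0$, and $W_j(u)\ne0$, since otherwise we would be at a stationary point of \eqref{E:chart}. So $w$ has a simple zero at $t=T(m_0)$, with $T$ holomorphic. There $\dot u=0$, and hence $\ddot w=0$. This gives $m=u/w=\rho/\tau+\tau b$, with $\rho\neq0$ holomorphic in $m_0$.

The leading terms give $W(\rho)=-\rho$ and $L\rho\cdot\rho=B\rho\cdot\rho=0$. In particular $L\rho$ and $B\rho$ are independent. So $[\rho]$ is a transversal, hence isolated, intersection point of two conics. It is therefore locally constant, and $W(\rho)=-\rho$ fixes the scale of $\rho$.
\end{proof}

\subsection{Solutions without singularities in the strip}

\begin{prop}\label{P:pos}
Let $F(z)=\sum_j c_je^{\kappa_jz}$ be a finite sum with $c_j\ge0$ and $\kappa_j>0$. Every real solution of $\ddot z=F(z)$ on an interval $I\ni0$ extends holomorphically to $\bC I$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the class of functions $\int e^{\lambda t}d\mu(\lambda)$, where $\mu\ge0$ is a measure on $\bR$ with all exponential moments finite. If $h$ is entire, real on $\bR$, and $\ddot h\in\mathcal E$, then $e^h\in\mathcal E$. Indeed, if $\mu$ represents $\ddot h$, then
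\[
h(is)-h(0)=i\dot h(0)s+\int\frac{e^{i\lambda s}-1-i\lambda s}{\lambda^2}\,d\mu(\lambda).
\]
By Kolmogorov's formula, this is the logarithm of the characteristic function of an infinitely divisible law. A law with an entire characteristic function has all exponential moments \cite[Chs.~5, 7]{Lu70}.

Define the Picard iterates
\[
z_0(t)=z(0)+\dot z(0)t,\qquad z_{n+1}(t)=z_0(t)+\int_0^t(t-s)F(z_n(s))\,ds .
\]
Since $F$ is nonnegative and nondecreasing on $\bR$, they increase to $z$ on $I$. By induction, $\ddot z_n\in\mathcal E$ and $e^{\kappa z_n}\in\mathcal E$ for all $\kappa>0$. Hence
\[
|e^{z_n(t+is)}|\le e^{z_n(t)}\le e^{z(t)},\qquad t\in I .
\]
By the theorems of Vitali and Hurwitz, $e^{z_n}$ converges on $\bC I$ to a holomorphic function without zeros.
\end{proof}

\begin{prop}\label{P:major}
Let $V=-p_1^2e^{2kz}+p_2^2e^{-2z}$, where $k$ is a positive integer and $p_1p_2\ne0$. Let $z$ be a real solution of $\ddot z=-V'(z)/2$ with maximal interval $I$. Then $e^z$ extends holomorphically to $\bC I$.
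\end{prop}

\begin{proof}
The function $z$ is bounded below and $\ddot z$ has a positive lower bound, so $\dot z$ has a zero. Move it to $t=0$; then $I$ is symmetric. Let $s=e^{2z}$ and $s_0=s(0)$. The energy equation factors as
\[
\dot s^2=4s(s-s_0)\Pi(s),\qquad \Pi(s)=p_1^2(s^k+s_0s^{k-1}+\dots+s_0^{k-1}s)+p_2^2/s_0 .
\]
All coefficients of $\Pi$ are positive. Substitute $s=s_0\cosh^2\zeta$. Then
\[
\dot\zeta^2=\Pi(s_0\cosh^2\zeta),\qquad\zeta(0)=0,\quad \dot\zeta(0)>0 ,
\]
and $\zeta$ solves the associated second order equation, whose right side is entire.

On the imaginary axis $\zeta$ is purely imaginary with bounded derivative, so it exists there for all time. On a horizontal line we have
\[
|\dot\zeta|^2\le\Pi(s_0\cosh^2\Re\zeta),
\]
while the real solution satisfies this with equality. By comparison, $|\Re\zeta(t+i\sigma)|\le\zeta(|t|)$ for $t\in I$. So $\zeta$ and $\dot\zeta$ stay finite, and $\zeta$ continues from the imaginary axis to all of $\bC I$. Finally, $e^z=\sqrt{s_0}\cosh\zeta$.
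\end{proof}

\subsection{Solutions with singularities in the strip}

\begin{prop}\label{P:reach}
Let $V=\sum_jV_je^{\kappa_jz}$ be a real finite sum with $V_j\neq0$, $\kappa_1>\kappa_2>\cdots$ and $\kappa_1>0$. Assume \eqref{E:reach}. Then some real solution of $\ddot z=-V'(z)/2$ continues along a path, lying in its strip together with its endpoint, on which $\Re z\to+\infty$.
\end{prop}

\begin{proof}
If $V_1>0$, take $z(0)$ large and $\dot z(0)=0$. For $t=i\sigma$ we have $(dz/d\sigma)^2=V(z)-V(z(0))$, so $z$ increases to $+\infty$ in finite time.

Otherwise normalize $\kappa_1=1$ and $V_1=-1$, and put $\theta=\kappa_2$. Then $0<|\theta|<1$. Take the solution with $E=e^L$, $z(0)=L$ and $\dot z(0)>0$, where $L$ is large. Put $z=L+\zeta$ and rescale time. The energy equation becomes
\[
\dot\zeta^2=D(\zeta):=1+e^\zeta+\delta e^{\theta\zeta}+\cdots,\qquad \delta=-V_2e^{(\theta-1)L}.
\]
Here $\delta\theta<0$, $\delta\to0$ as $L\to\infty$, and the omitted terms have coefficients $o(\delta)$. The right endpoint of the real interval is $T_0=\int_0^\infty D^{-1/2}d\zeta$.

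Fix a large $N$. Let $\zeta$ move from $0$ to $-N$, then to $-N+2\pi i$, and then horizontally to $+\infty+2\pi i$. The corresponding path $t=\int D^{-1/2}d\zeta$ has a finite endpoint $T_1$. Let $C$ be the contour from $+\infty$ through $-N$ and $-N+2\pi i$ to $+\infty+2\pi i$. Then
\[
T_1-T_0=\int_CD^{-1/2}d\zeta=2\pi i-\frac\delta2\int_C\frac{e^{\theta\zeta}\,d\zeta}{(1+e^\zeta)^{3/2}}+o(\delta).
\]
The last integral is holomorphic in $\Re\theta<3/2$ and does not depend on $N$. Letting $N\to\infty$ for $0<\theta<3/2$, we find that it equals
\[
(e^{2\pi i\theta}-1)\,\Gamma(\theta)\Gamma(\tfrac32-\theta)/\Gamma(\tfrac32).
\]
By analytic continuation this also holds for $-1<\theta<0$. As $\Gamma(\theta)$ has the sign of $\theta$, we obtain for large $L$
\[
\Re T_1-T_0=\frac\delta2\,(1-\cos2\pi\theta)\,\frac{\Gamma(\theta)\Gamma(\frac32-\theta)}{\Gamma(\frac32)}+o(\delta)<0 .
\]

It remains to see that the whole path lies in the strip. The first leg is real. On the second, $\Re t$ changes by $O(e^{-N})+O(\delta)$, whereas the real solution continues beyond $\zeta=-N$ for a time at least $1/2$ in both directions. On the third, $\Re t$ increases to $\Re T_1<T_0$.
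\end{proof}

\begin{prop}\label{P:nonper}
Let $V=e^{2az}\Pi(z)$ with $a>0$, where $\Pi$ is a nonconstant real polynomial, or $\Pi=a_0+a_1\cos(2bz+\varphi)$ with $a_1\ne0$ and $b>0$. Then some real solution of $\ddot z=-V'(z)/2$ does not extend holomorphically to its strip.
\end{prop}

\begin{proof}
Take $E>2\sup_{z\le0}|V|$, and the solution of energy $E$ with $z(0)=0$ and $\dot z(0)>0$. It exists for all $t\le0$. Suppose that it is holomorphic on $\Re t<0$.

Put $\kappa=2a$ in the polynomial case and $\kappa=2a-2ib$ in the other. Fix a small $\varepsilon>0$. Since $V$ is unbounded on vertical lines, there are points $z_k$ with $\Re z_k\to-\infty$, $\Im z_k\to+\infty$ and $|V(z_k)|=\varepsilon$. After passing to a subsequence,
\[
V(z_k+\zeta)\to ce^{\kappa\zeta}\ \text{ locally uniformly},\qquad |V(z_k-s)|\le C\varepsilon e^{-as}\quad(s\ge0),
\]
where $|c|=\varepsilon$ and $C$ does not depend on $k$ or $\varepsilon$.

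Join $0$ to $z_k$ as follows: go left along the real axis, then up along a vertical segment so far to the left that $V$ is negligible on it, and then right. On this path $|V|\le E/2$, and $t=\int(E-V)^{-1/2}dz$ satisfies
\[
\Re t=\Re z/\sqrt E+O(1)
\]
uniformly in $k$. For large $k$ the time path therefore stays in the left half plane. It ends at a point $t_k$ with $z(t_k)=z_k$ and $\Re t_k\to-\infty$.

The functions $w_k(t)=z(t_k+t)-z_k$ are holomorphic on discs that exhaust $\bC$. Their equations and initial values converge to
\[
\ddot w=-\tfrac12c\kappa e^{\kappa w},\qquad w(0)=0,\quad\dot w(0)=\sqrt{E-c}.
\]
By continuous dependence along loops, $w$ is single valued. But $u=e^{-\kappa w/2}$ satisfies $\dot u^2=\frac14\kappa^2(Eu^2-c)$. So $u$ is a combination of two exponentials with nonzero coefficients, and it has simple zeros. At these zeros $w$ has logarithmic branch points, which is a contradiction.
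\end{proof}

\end{document}
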